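\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Large deviations of translation lengths]{Large deviations of translation lengths on Gromov hyperbolic spaces and Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-elementary random walk on a Gromov hyperbolic space, the displacement obeys a large deviation principle once the steps have a finite exponential moment. For the translation length, this was known only for bounded steps. We show that the principle can fail for translation lengths under an exponential moment of any prescribed order, already in $\SL_2(\Z)$. It holds if all exponential moments are finite, or if one is finite and the walk is symmetric. We also compare the lower tails of the two quantities without any moment condition.

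We then turn to the Teichm\"uller space of a closed surface of genus at least two. There we construct a finitely supported non-elementary random walk whose stretch factors obey no large deviation principle.

\noindent{\bf Keywords.} Random walk, translation length, large deviation principle, Gromov hyperbolic space, Teichm\"uller space

\noindent{\bf MSC classes:} 60F10, 60B15, 20F67, 30F60
\end{abstract}

\maketitle

\section{Introduction}

In this paper a countable group $G$ acts by isometries on a space $X$ with basepoint $o$. The space is geodesic and Gromov hyperbolic, except in Theorem \ref{thm:D} and Section \ref{sec:teich}, where it is a Teichm\"uller space. For $g\in G$ we write
\[
|g|=d(o,go),\qquad \tau(g)=\lim_{k\to\infty}|g^k|/k
\]
for its \emph{displacement} and its \emph{translation length}. A probability measure $\mu$ on $G$ is \emph{non-elementary} if the semigroup generated by its support contains two loxodromic isometries (pseudo-Anosov classes, in the Teichm\"uller case) with disjoint fixed points at infinity. We always assume that $G$ carries such a measure. The random walk is $\w_n=g_1\cdots g_n$, where the steps $g_i$ are independent with law $\mu$.

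The typical behavior of $\tau(\w_n)$ is well understood. Maher and Tiozzo \cite{MT} proved that it grows linearly in probability. Dahmani and Horbez \cite{DH} proved that $\tau(\w_n)/n$ converges almost surely to the drift $\lambda=\lim|\w_n|/n$ under a finite second moment. Baik, Choi and Kim \cite{BCK} reduced this to a first moment, on hyperbolic spaces and on Teichm\"uller spaces. Exponential bounds without moment conditions are due to Gou\"ezel \cite{Gou} for the displacement and to Choi \cite{Ch2} for the translation length.

We are concerned with exact exponential rates. Real random variables $Z_n$ satisfy a \emph{large deviation principle} (LDP) with a lower semicontinuous rate function $I\colon\R\to[0,\infty]$ if
\[
\liminf_{n}\tfrac1n\log\Prob(Z_n\in U)\ge-\inf_U I,\qquad
\limsup_{n}\tfrac1n\log\Prob(Z_n\in V)\le-\inf_V I
\]
for all open sets $U$ and closed sets $V$. A \emph{weak} LDP requires the second bound only for compact $V$. Boulanger, Mathieu, Sert and Sisto proved the following.

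\begin{thm}[{\cite[Theorems 1.1 and 1.3]{BMSS}}]\label{thm:BMSS}
Let $\mu$ be non-elementary, with $\E e^{\kappa|g_1|}<\infty$ for some $\kappa>0$. Then $|\w_n|/n$ satisfies an LDP with a convex rate function $I$ that vanishes only at $\lambda$. If $|\cdot|$ is bounded on $\supp\mu$, then $\tau(\w_n)/n$ satisfies an LDP with the same rate function.
\end{thm}

The first assertion has since been extended to other spaces, including Teichm\"uller spaces; see \cite{Ch1,Cor}. To our knowledge the second has not been improved. Corso \cite[Section 12]{Cor} records it for bounded steps and raises the problem of treating translation lengths beyond hyperbolic spaces. Thus two questions remain. Is an exponential moment enough for the translation length, as it is for the displacement? Does the LDP hold for translation lengths on Teichm\"uller space? We answer both in the negative, and we give conditions under which the first answer becomes positive.

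\begin{theorem}\label{thm:A}
For every non-elementary action of $G$ on a hyperbolic space and every $\kappa>0$, there is a non-elementary measure $\mu$ with $\E e^{\kappa|g_1|}<\infty$ for which $\tau(\w_n)/n$ satisfies no weak LDP, with any rate function. The semigroup generated by $\supp\mu$ is a free subgroup of $G$.
\end{theorem}

Sert \cite[Conjecture 6.2]{Ser} conjectured that spectral radii of Zariski dense random matrix products satisfy the same LDP as their norms; see \cite[Section 1.3]{BMSS}, where the finitely supported case in rank one is deduced from Theorem \ref{thm:BMSS}. Applying Theorem \ref{thm:A} to the hyperbolic plane shows that an exponential moment does not suffice, even for $2\times2$ matrices.

\begin{cor}
For every $\kappa>0$ there is a Zariski dense measure on $\SL_2(\Z)$ with $\E\|g_1\|^\kappa<\infty$ such that $\frac1n\log(\text{spectral radius of }\w_n)$ satisfies no weak LDP.
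\end{cor}

The next theorem shows that these examples must be non-symmetric and must have some infinite exponential moment. Here $\mu$ is \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$.

\begin{theorem}\label{thm:B}
Let $\mu$ be non-elementary and $X$ hyperbolic. Then $\tau(\w_n)/n$ satisfies an LDP with the rate function $I$ of Theorem \ref{thm:BMSS} in each of the following cases:
\begin{enumerate}
\item $\E e^{\kappa|g_1|}<\infty$ for every $\kappa>0$;
\item $\mu$ is symmetric and $\E e^{\kappa|g_1|}<\infty$ for some $\kappa>0$.
\end{enumerate}
Moreover, if $\mu$ is symmetric and merely has a finite first moment, then for every $\alpha>0$,
\[
\lim_n\tfrac1n\log\Prob(\tau(\w_n)\le\alpha n)=\lim_n\tfrac1n\log\Prob(|\w_n|\le\alpha n).
\]
\end{theorem}

For an arbitrary non-elementary measure, the two lower tails can have different rates only below a definite exponential scale.

\begin{theorem}\label{thm:C}
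Let $\mu$ be non-elementary and $X$ hyperbolic. With no moment condition, there are $K,c>0$ such that for all $n\ge1$ and $r\ge0$,
\[
\Prob(|\w_n|\le r)\le\Prob(\tau(\w_n)\le r)\le n\,\Prob(|\w_n|\le r+K)+Ke^{-cn}.
\]
\end{theorem}

On Teichm\"uller space, the translation length of a pseudo-Anosov class is the logarithm of its stretch factor. Here even finite support does not help.

\begin{theorem}\label{thm:D}
Let $S$ be a closed orientable surface of genus at least two, and let $\Mod(S)$ act on its Teichm\"uller space with the Teichm\"uller metric. There is a finitely supported non-elementary measure on $\Mod(S)$ for which $\tau(\w_n)/n$ satisfies no weak LDP.
\end{theorem}

The measure in Theorem \ref{thm:D} is not symmetric, and its support does not generate $\Mod(S)$. We do not know what happens under either of these extra hypotheses. We also do not know whether the first moment can be dropped from the last assertion of Theorem \ref{thm:B}.

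Our proofs ask whether the axis of $\w_n$ passes near one of the points $\w_io$. If it does, then $\tau(\w_n)$ is close to the displacement of a cyclic rotation of $g_1\cdots g_n$, which has the same law as $\w_n$. The use of rotations, and of an inserted Schottky element for the lower bound, follows \cite{BMSS}. For Theorem \ref{thm:C} we use a cyclic form of the pivoting technique of \cite{BCK,Gou}, and estimate its failure probability by counting non-crossing pairings. Such counts are familiar for random words in free groups; see \cite{GK}. In the counterexamples the axis avoids all the points $\w_io$. In Theorem \ref{thm:A} it meets the path only in the middle of one long step. In Theorem \ref{thm:D} two commuting parts of $\w_n$ require different rotations.

\section{Preliminaries}

\subsection{Geometry of hyperbolic spaces}
The Gromov product is $(x,y)_z=\frac12[d(x,z)+d(y,z)-d(x,y)]$. In Sections 2 and 3 we fix $\delta>0$ such that
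\begin{equation}\label{eq:hyp}
(x,y)_w\ge\min\{(x,z)_w,(y,z)_w\}-\delta\qquad(x,y,z,w\in X).
\end{equation}
We use two standard consequences, in the form given in \cite[Section 2]{BCK}.

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item If $(y_{j-1},y_{j+1})_{y_j}\le C$ and $d(y_j,y_{j+1})>2C+3\delta$ for all $j\in\Z$, then $(y_i,y_k)_{y_j}\le C+2\delta$ whenever $i<j<k$.
\item Every isometry $g$ satisfies
\[
\tau(g)\ge|g|-2(g^{-1}o,go)_o-3\delta=|g^2|-|g|-3\delta.
\]
\end{enumerate}
\end{lem}

For $0\le i\le n$, the $i$-th \emph{rotation} of $\w_n$ is
\[
\w_n^{(i)}=\w_i^{-1}\w_n\w_i=g_{i+1}\cdots g_n\,g_1\cdots g_i .
\]
It has the same law as $\w_n$. For each $g\in G$ fix a geodesic $[o,go]$, and let $Y(g)$ be the set of its points at integer distance from $o$. Thus $\#Y(g)\le|g|+1$. Put $e_n=2\delta\lceil\log_2n\rceil+11\delta+2$.

\begin{lem}\label{lem:touch}
For any $g_1,\dots,g_n\in G$ there are $i\in\{1,\dots,n\}$ and $y\in Y(g_i)$ such that $d(y,\w_n^{(i-1)}y)\le\tau(\w_n)+e_n$.
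\end{lem}

\begin{proof}
Write $w=\w_n$ and $P=(w^{-1}o,wo)_o$, and let $m$ be the midpoint of $[o,wo]$. Then $w^{-1}m$ is the midpoint of a geodesic from $o$ to $w^{-1}o$. Two applications of \eqref{eq:hyp} give $(m,w^{-1}m)_o\ge\min\{|w|/2,P\}-2\delta$. By Lemma \ref{lem:chain}(2),
\[
d(m,wm)\le\max\{0,|w|-2P\}+4\delta\le\tau(w)+7\delta.
\]
Since $(o,wo)_m=0$, applying \eqref{eq:hyp} along a dyadic subdivision of $\{0,\dots,n\}$ gives an $i$ with $(\w_{i-1}o,\w_io)_m\le\delta\lceil\log_2n\rceil$. The distance from $m$ to a geodesic from $x$ to $x'$ is at most $(x,x')_m+2\delta$. Hence some $y\in Y(g_i)$ satisfies $d(m,\w_{i-1}y)\le\delta\lceil\log_2n\rceil+2\delta+1$, and this $y$ works.
\end{proof}

For an element $f$ of a free group with a given basis, let $\|f\|$ be its cyclically reduced length. By ping-pong, a non-elementary group $G$ contains a free group $F$ of any given finite rank whose orbit map is a quasi-isometric embedding. For such a \emph{Schottky subgroup} there is $\Lambda\ge1$ such that $|s|\le\Lambda$ for each basis element $s$, and
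\begin{equation}\label{eq:schottky}
\Lambda^{-1}\|f\|\le\tau(f)\le\Lambda\|f\|\qquad(f\in F).
\end{equation}

\subsection{Random walks and large deviations}

\begin{lem}[{\cite[Section 3]{Gou}}]\label{lem:schottky}
Let $\mu$ be non-elementary and $\eta>0$. There is $C>0$ with the following property. For every $D>0$ there are $N\ge1$ and a non-empty finite set $\mathcal S\subseteq\supp\mu^{*N}$ such that $|s|\ge D$ for all $s\in\mathcal S$ and, for all $x,y\in X$, each of the inequalities
\[
(x,sy)_o\le C,\qquad (x,s^{-1}y)_o\le C
\]
holds for at least $(1-\eta)\#\mathcal S$ elements $s\in\mathcal S$.
\end{lem}

Both counterexamples use the following criterion.

\begin{lem}\label{lem:noLDP}
Let $Z_n\ge0$ be random variables. If there are $\epsilon,K>0$ with
\[
\liminf_n\tfrac1n\log\Prob(Z_n\le\epsilon n)<\limsup_n\tfrac1n\log\Prob(Z_n\le K),
\]
then $Z_n/n$ satisfies no weak LDP.
\end{lem}

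\begin{proof}
Suppose there were a weak LDP with rate function $J$. The lower bound for $(-1,\epsilon)$ shows that the left side is at least $-\inf_{[0,\epsilon/2]}J$. The upper bound for $[0,\epsilon/2]$ shows that the right side is at most this number.
\end{proof}

\subsection{Cancellation patterns}
Place $L$ objects on a circle. Repeatedly delete two distinct objects $i,j$ such that $j$ is the next remaining object after $i$ in the clockwise direction, and stop at any time. We call the resulting set of ordered pairs $(i,j)$ a \emph{pattern}. The open clockwise arc from $i$ to $j$ is the \emph{inside} of the pair $(i,j)$.

\begin{lem}\label{lem:pattern}
The closed arcs of two pairs in a pattern are nested or disjoint, and the objects inside a pair are paired among themselves. There are at most $3^L$ patterns.
\end{lem}

\begin{proof}
When a pair is deleted, everything inside it has already been deleted. So its closed arc contains no endpoint of a later pair, which gives the first two claims. Now mark each object as a first member, a second member, or unpaired. The marks determine the pattern, by matching brackets in the clockwise direction.
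\end{proof}

Write the letters of a word representing an element $f$ of a free group around a circle. Cyclic reduction produces a pattern in which paired letters are mutually inverse, the inside of each pair spells the identity, and exactly $\|f\|$ letters are unpaired. We call it a \emph{reduction pattern} of the word.

\section{Random walks on hyperbolic spaces}

\subsection{Pivots on a cyclic word}

\begin{prop}\label{prop:pivot}
For every non-elementary $\mu$ there are $K,c>0$ such that
\[
\Prob\Big(\min_{1\le i\le n}|\w_n^{(i)}|>\tau(\w_n)+K\Big)\le Ke^{-cn}\qquad(n\ge1).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:schottky} with $\eta=1/200$ and $D=3C+6\delta$. Write $\mu^{*N}=\theta\,\mathrm{Unif}(\mathcal S)+(1-\theta)\mu'$ with $0<\theta<1$ and $\mu'$ a probability measure. Group the steps into $q=\lfloor n/N\rfloor$ blocks of length $N$ and a remainder. The product of each block is sampled from $\mathrm{Unif}(\mathcal S)$ with probability $\theta$ and from $\mu'$ otherwise. Condition on these choices, on the products sampled from $\mu'$, and on the remainder. Then
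\[
\w_n=h_0s_1h_1\cdots s_kh_k,
\]
where the $h_i$ are fixed and the $s_i$ are independent and uniform in $\mathcal S$.

Read this word cyclically. For $i\ne j$, let $h_{ij}$ be the product of everything strictly between $s_i$ and $s_j$, going forward from $s_i$. Call $(i,j)$ \emph{aligned} if
\begin{equation}\label{eq:aligned}
(s_i^{-1}o,h_{ij}s_jo)_o\le C\quad\text{and}\quad(h_{ij}^{-1}o,s_jo)_o\le C.
\end{equation}
Given all the $s_l$ with $l\ne i,j$, the pair $(i,j)$ fails to be aligned with probability at most $2\eta=1/100$.

Place $1,\dots,k$ on a circle. As long as some pair of consecutive remaining indices is not aligned, delete such a pair. Suppose that at most one index survives. Then there is a pattern with $\lfloor k/2\rfloor$ pairs, none of which is aligned. For a fixed pattern, reveal the $s_i$ pair by pair, with inner pairs before outer ones. By Lemma \ref{lem:pattern}, $h_{ij}$ is already known when the pair $(i,j)$ is revealed. So the conditional probability that at most one index survives is at most
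\[
3^k\,100^{-\lfloor k/2\rfloor}\le10\,(0.3)^k.
\]
Since $k$ is binomial with parameters $q$ and $\theta$, the unconditional probability is at most $10(1-0.7\theta)^q$.

Suppose now that at least two indices survive. Extend the path $(\w_io)$ to all $i\in\Z$ by $\w_{i+n}=\w_n\w_i$. Let $p_j$ and $p_j'$, for $j\in\Z$, be the initial and final points of the successive surviving blocks along this path. The sequence $(p_j')$ is shifted by $\w_n$. We have $d(p_j,p_j')\ge D$, and \eqref{eq:aligned} says that
\[
(p_j,p'_{j+1})_{p'_j}\le C,\qquad (p'_{j-1},p'_j)_{p_j}\le C.
\]
The second inequality gives
\[
d(p'_{j-1},p'_j)\ge(p'_{j-1},p_j)_{p'_j}=d(p_j,p_j')-(p'_{j-1},p'_j)_{p_j}\ge2C+6\delta.
\]
Combining this with the first inequality and \eqref{eq:hyp}, we get $(p'_{j-1},p'_{j+1})_{p'_j}\le C+\delta$. Lemma \ref{lem:chain}(1) therefore applies to $(p'_j)$ with constant $C+\delta$.

Choose $1\le i\le n$ such that $p=\w_io$ is one of the $p'_j$. For every $m\ge1$,
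\[
d(p,\w_n^{m+1}p)\ge d(p,\w_n^mp)+d(p,\w_np)-2C-6\delta.
\]
Hence $\tau(\w_n)\ge d(p,\w_np)-2C-6\delta=|\w_n^{(i)}|-2C-6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first inequality holds because $\tau(g)\le|g|$. The second follows from Proposition \ref{prop:pivot} and a union bound over the $n$ rotations.
\end{proof}

\subsection{Long steps and symmetry}
Suppose that $\mu$ is symmetric. For $\alpha>0$, the probabilities $\Prob(|\w_n|\le\alpha n)$ are supermultiplicative, and they are positive for large $n$ because $\Prob(\w_2=1)>0$. So
\[
\Psi(\alpha)=-\lim_n\tfrac1n\log\Prob(|\w_n|\le\alpha n)
\]
exists and is finite. Subadditivity of $|\cdot|$ also shows that $\Psi$ is convex, hence continuous on $(0,\infty)$; see \cite[Section 2.1]{BMSS}. The point of the next lemma is that the bound does not depend on $x$ and $y$.

\begin{lem}\label{lem:reflect}
If $\mu$ is symmetric, then for all $x,y\in X$, $n\ge1$ and $\alpha>0$,
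\[
\Prob\big(d(x,\w_ny)\le\alpha n\big)\le e^{-n\Psi(\alpha)}.
\]
\end{lem}

\begin{proof}
First let $x=y$, and fix $\alpha'>\alpha$. For large $k$, the triangle inequality gives
\[
\Prob\big(d(y,\w_ny)\le\alpha n\big)^k\le\Prob\big(d(y,\w_{kn}y)\le\alpha kn\big)\le\Prob\big(|\w_{kn}|\le\alpha'kn\big).
\]
Take $k$-th roots, let $k\to\infty$, and then let $\alpha'\to\alpha$.

In general, let $\w_n'$ be an independent copy of $\w_n$. If $\w_ny$ and $\w'_ny$ are both within $\alpha n$ of $x$, then $d(y,\w_n^{-1}\w_n'y)\le2\alpha n$. By symmetry, $\w_n^{-1}\w_n'$ has the law of $\w_{2n}$. The first case now gives $\Prob(d(x,\w_ny)\le\alpha n)^2\le e^{-2n\Psi(\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We begin with the last assertion. Suppose that $\tau(\w_n)\le\alpha n$, and take $i$ and $y\in Y(g_i)$ from Lemma \ref{lem:touch}. Write $\w_n^{(i-1)}=g_iu_i$. Then
\[
d(g_i^{-1}y,u_iy)\le\alpha n+e_n.
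\]
For each fixed $i$, the element $u_i$ is independent of $g_i$ and has the law of $\w_{n-1}$. Condition on $g_i$, apply Lemma \ref{lem:reflect} for each $y\in Y(g_i)$, and sum over $y$ and $i$. For $n\ge2$ this gives
\[
\Prob(\tau(\w_n)\le\alpha n)\le n\,(1+\E|g_1|)\,\exp\Big(-(n-1)\,\Psi\Big(\frac{\alpha n+e_n}{n-1}\Big)\Big).
\]
Since $e_n=o(n)$, $\Psi$ is continuous and $\tau\le|\cdot|$, the last assertion follows.

Now assume (1) or (2). The function $I$ is non-increasing on $[0,\lambda]$ and non-decreasing on $[\lambda,\infty)$. We claim that
\begin{equation}\label{eq:lowertail}
\limsup_n\tfrac1n\log\Prob(\tau(\w_n)\le\alpha n)\le-I(\alpha)\qquad(0\le\alpha<\lambda).
\end{equation}
By lower semicontinuity, it suffices to prove this with $-I(\alpha')$ on the right, for each $\alpha'\in(\alpha,\lambda)$. In case (2) this follows from the previous paragraph, since $\Psi(\alpha')\ge I(\alpha')$. In case (1), put $\epsilon=(\alpha'-\alpha)/3$. Lemma \ref{lem:touch} gives an $i$ with $|\w_n^{(i-1)}|\le\tau(\w_n)+e_n+2|g_i|$. So for large $n$,
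\[
\Prob(\tau(\w_n)\le\alpha n)\le n\,\Prob(|\w_n|\le\alpha'n)+n\,\Prob(|g_1|>\epsilon n).
\]
The last term decays faster than any exponential, and \eqref{eq:lowertail} follows.

For $\alpha>\lambda$ we have $\Prob(\tau(\w_n)\ge\alpha n)\le\Prob(|\w_n|\ge\alpha n)$. Together with \eqref{eq:lowertail} and the monotonicity of $I$, this proves the upper bound for closed sets.

For the lower bound, fix $C$, $N$ and $\mathcal S$ as in Lemma \ref{lem:schottky}, with $\eta=1/2$. For each $g\in G$ there is $s\in\mathcal S$ with $(g^{-1}o,sgo)_o\le C$. Then $|gsg|\ge2|g|-|s|-2C$, and Lemma \ref{lem:chain}(2) applied to $gs$ gives
\[
|g|-3|s|-2C-3\delta\le\tau(gs)\le|g|+|s|.
\]
Take $g=\w_{n-N}$. The last $N$ steps have product $s$ with conditional probability at least $p=\min_{\mathcal S}\mu^{*N}>0$. Hence, for all $\alpha$, all $\epsilon>0$ and large $n$,
\[
\Prob\Big(\Big|\frac{\tau(\w_n)}n-\alpha\Big|<2\epsilon\Big)\ge p\,\Prob\Big(\Big|\frac{|\w_{n-N}|}{n-N}-\alpha\Big|<\epsilon\Big).
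\]
The lower bound for open sets now follows from Theorem \ref{thm:BMSS}.
\end{proof}

\subsection{A walk with no large deviation principle}
Let $M=2^{22}$, and let $F$ be free on $a,c,b_1,\dots,b_M$. Fix $\beta\ge1$, and define $\sigma>0$ by
\[
e^\sigma=e^\beta\sqrt M/108.
\]
Let $\theta>0$ be small, let $m_1\ge2$ be a large integer, and put $m_{k+1}=m_k^3$. The measure $\mu_\beta$ on $F$ has three kinds of steps.
\begin{itemize}
\item \emph{Jumps.} For each $m\in\{m_1,m_2,\dots\}$ and each positive word $z$ of length $m$ in $b_1,\dots,b_M$, the element $a^{-m}z^{-1}cz$ has mass $e^{-\beta m}M^{-m}$. We call $m$ its \emph{size} and the $m$ letters of $z$ its \emph{labels}.
\item \emph{Rare steps.} Each of the $2M+3$ generators and inverse generators other than $a$ has mass $\theta$.
\item The step $a$ has the remaining mass.
\end{itemize}
We choose $\theta$ and $m_1$ so that $\mu_\beta(a)\ge1/2$ and
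\begin{equation}\label{eq:choice}
(2M+3)\,\theta\,e^{2\sigma}\sqrt M+e^\sigma\sum_k4^{-m_k}\le1.
\end{equation}

A single jump can cancel a long run of the letter $a$, whatever its labels are. When there are many jumps, their labels must match one another, and this has an additional cost.

\begin{prop}\label{prop:free}
For the walk driven by $\mu_\beta$, there is $\epsilon>0$ such that
\begin{align*}
\limsup_n\tfrac1n\log\Prob(\|\w_n\|\le1)&\ge-\beta-\log2,\\
\liminf_n\tfrac1n\log\Prob(\|\w_n\|\le\epsilon n)&\le-\beta-\log3.
\end{align*}
\end{prop}

\begin{proof}
Let $m=m_k$ and $n=m+1$. If the first $m$ steps equal $a$ and the last is a jump of size $m$, then $\w_n=z^{-1}cz$ and $\|\w_n\|=1$. This has probability at least $2^{-m}e^{-\beta m}$, which proves the first inequality.

For the second, take $n=m_k^2$. A jump of size at least $m_{k+1}=n^{3/2}$ occurs with probability at most $2ne^{-\beta n^{3/2}}$, which is negligible. Let $\mathcal E$ be the event that no such jump occurs and $\|\w_n\|\le\epsilon n$.

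The \emph{shape} of $(g_1,\dots,g_n)$ records everything except the labels. Given the shape, the labels are independent and uniform among $M$ values. Let $R$ be the number of rare steps, $J$ the number of jumps and $T$ the sum of their sizes. The exponent sum of $a$ in $\w_n$ is at least $n-2R-J-T$. So on $\mathcal E$,
\begin{equation}\label{eq:expsum}
T+J+2R\ge(1-\epsilon)n.
\end{equation}

Fix a shape whose jumps have size at most $m_k$. Concatenating the steps gives a word of $n+3T$ letters. Consider a pattern with at most $\epsilon n$ unpaired letters that is a reduction pattern for some choice of labels.

At most one step has two of its own letters paired together. Indeed, each step is a reduced word, so the inside of such a pair cannot lie within the step. It therefore goes around the circle and contains all the other steps. By nesting, a pair of letters from another step would then have its inside within that step, which is impossible.

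Each label occurs once in the factor $z^{-1}$ of its jump. This occurrence is unpaired, or is paired with a rare step, or with a letter of the same jump, or with a label of a different jump. The first three cases account for at most $\epsilon n+R+m_k$ labels. Join two labels when the fourth case pairs them. The resulting graph has at least $T-R-\epsilon n-m_k$ non-isolated vertices, and the pattern forces the labels to be constant on each component. A component with $v\ge2$ vertices is constant with probability $M^{-(v-1)}\le M^{-v/2}$. By Lemma \ref{lem:pattern},
\[
\Prob(\mathcal E\mid\text{shape})\le3^{\,n+3T}M^{-(T-R-\epsilon n-m_k)/2}.
\]
By \eqref{eq:expsum}, we may multiply the right side by $e^{\sigma(T+J+2R-(1-\epsilon)n)}$. Averaging over shapes gives
\[
\Prob(\mathcal E)\le3^nM^{(\epsilon n+m_k)/2}e^{-\sigma(1-\epsilon)n}\;
\E\Big[\big(27e^\sigma/\sqrt M\big)^T e^{\sigma J}\big(e^{2\sigma}\sqrt M\big)^R\Big].
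\]
The expectation factors over the steps. Jumps of size $m$ have total mass $e^{-\beta m}$, and $27e^{\sigma-\beta}/\sqrt M=1/4$. So each factor is at most $2$, by \eqref{eq:choice}. Since $m_k=\sqrt n$, along these values of $n$ we obtain
\[
\limsup\tfrac1n\log\Prob(\mathcal E)\le\log6+\tfrac\epsilon2\log M-(1-\epsilon)\sigma.
\]
At $\epsilon=0$ the right side is $-\beta-\log(2048/648)<-\beta-\log3$. Any sufficiently small $\epsilon>0$ therefore works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Realize $F$ as a Schottky subgroup of $G$, with constant $\Lambda$ as in \eqref{eq:schottky}. Take $\mu=\mu_\beta$ with $\beta=1+3\kappa\Lambda$. A jump of size $m$ has displacement at most $\Lambda(3m+1)$, so $\E e^{\kappa|g_1|}<\infty$. The support generates $F$ as a semigroup, so $\mu$ is non-elementary. By \eqref{eq:schottky}, $\|\w_n\|\le1$ implies $\tau(\w_n)\le\Lambda$, and $\tau(\w_n)\le\epsilon n/\Lambda$ implies $\|\w_n\|\le\epsilon n$. Proposition \ref{prop:free} and Lemma \ref{lem:noLDP} complete the proof.
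\end{proof}

\section{Random walks on Teichm\"uller space}\label{sec:teich}

\subsection{Cancellation in two coordinates}
We first work in a product of free groups. Let $M=2^{48}$, and let $F$ be free on $a_1,\dots,a_M,t,u$. Consider the following elements of $F\times F$:
\begin{gather*}
A_i=(a_i,\,a_i),\qquad B_i=(ta_i^{-1}t^{-1},\,ta_i^{-1}t^{-1})\qquad(1\le i\le M),\\
P=(t^{-1},u),\qquad Q=(u,t),\qquad U=(u,u).
\end{gather*}
Each step chooses one of the five \emph{types} $A,B,P,Q,U$ uniformly. For the types $A$ and $B$ it then chooses a \emph{label} $i$ uniformly. Let $(v_n,v_n')$ be the product of the first $n$ steps.

\begin{lem}\label{lem:even}
Let $n\ge2$ be even. With probability at least $(2^{-24}/5)^n$, no step has type $U$ and $(v_n,v_n')$ is conjugate in $F\times F$ to $(t^{-1}u,ut)$.
\end{lem}

\begin{proof}
Write $n=2m+2$. For any labels $i_1,\dots,i_m$, put $x=a_{i_1}\cdots a_{i_m}$. Then
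\[
A_{i_1}\cdots A_{i_m}\,P\,B_{i_m}\cdots B_{i_1}\,Q=(t^{-1}u,\;x\,ut\,x^{-1}).
\]
There are $M^m$ such sequences, each of probability $5^{-n}M^{-2m}$.
\end{proof}

For odd $n$, cancellation on this scale is much less likely.

\begin{lem}\label{lem:odd}
If $n$ is odd, then $\Prob(\|v_n\|+\|v'_n\|\le n/8)\le(729\cdot2^{-36})^n$.
\end{lem}

\begin{proof}
Condition on the types. Each step has the same length in both coordinates, either $1$ or $3$. So we may write both words on one circle with $L$ positions, where $L\le3n$ and $L$ is odd. The letters $a_i^{\pm1}$ occupy the same positions in both words.

Let $\pi$ and $\pi'$ be reduction patterns of the two words, for some choice of labels. Form a graph whose vertices are the steps of type $A$ or $B$. Join two of them by an edge each time that $\pi$ or $\pi'$ pairs their letters $a_i^{\pm1}$. Each edge joins an $A$ to a $B$, and each vertex meets at most one edge from each pattern.

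We claim that this graph has no cycle, not even a double edge. In the first coordinate, every step has non-positive exponent sum in $t$. A clockwise arc from the middle letter of a $B$ to an $A$ consists of the letter $t^{-1}$ followed by whole steps, so it cannot spell the identity. Hence the inside of every edge from $\pi$ runs clockwise from $A$ to $B$. In the second coordinate, every step has non-negative exponent sum in $t$. A clockwise arc from an $A$ to the middle letter of a $B$ consists of whole steps followed by $t$, so it cannot spell the identity. Hence the inside of every edge from $\pi'$ runs clockwise from $B$ to $A$.

Suppose there is a cycle. Draw each of its edges parallel to its inside, using an inner collar of the circle for $\pi$ and an outer collar for $\pi'$. By Lemma \ref{lem:pattern}, this can be done without crossings. We get a simple closed curve in an annulus that always moves clockwise, so it winds exactly once. Each inside contains an even number of letters, so each edge advances by an odd number of positions. The number of edges is even, because they alternate between $\pi$ and $\pi'$. Thus $L$ is even, a contradiction.

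Now assume that $\pi$ and $\pi'$ together leave at most $n/8$ letters unpaired. Every component of the graph is a path, possibly a single vertex, and so has a vertex whose letter $a_i^{\pm1}$ is unpaired in one coordinate. There are therefore at most $n/8$ components. Each step of type $P$, $Q$ or $U$ contains a letter $u$, which is unpaired since $u^{-1}$ never occurs. So the graph has at least $7n/8$ vertices. The patterns force the labels to be constant on components, which has probability at most $M^{-3n/4}=2^{-36n}$. There are at most $3^{2L}\le729^n$ pairs of patterns, and the lemma follows.
\end{proof}

\subsection{Translation lengths of random mapping classes}
We use the normalization in which a $K$-quasiconformal map moves a point of Teichm\"uller space by at most $\frac12\log K$. Such a map multiplies the Dirichlet integral of a closed $1$-form by at most $K$. Hence the Hodge norms on $H^1(S;\R)$ at two points $x,y$ differ by a factor of at most $e^{d(x,y)}$. Applying this to the powers of $f\in\Mod(S)$ gives the classical bound
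\begin{equation}\label{eq:homology}
\tau(f)\ge\log\big(\text{spectral radius of $f$ on }H_1(S;\R)\big).
\end{equation}

\begin{lem}\label{lem:coset}
For every $f\in\Mod(S)$ there are two independent pseudo-Anosov classes that act on homology as $f$ does.
\end{lem}

\begin{proof}
The curve graph is hyperbolic, and its loxodromic isometries in $\Mod(S)$ are the pseudo-Anosov classes \cite{MM}. The Torelli group is normal and contains pseudo-Anosov classes \cite{Thu}, so it acts non-elementarily. The pairs of fixed points $(\psi^+,\psi^-)$ of its loxodromic elements are therefore dense in the square of its infinite limit set \cite[8.2.G]{Gro}. Choose two such elements for which $f\psi_1^+$, $\psi_1^-$, $f\psi_2^+$, $\psi_2^-$ are distinct. For large $k$, north--south dynamics shows that $f\psi_j^k$ is loxodromic, with fixed points close to $f\psi_j^+$ and $\psi_j^-$. The classes $f\psi_1^k$ and $f\psi_2^k$ are as required.
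\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\rho\colon F\to\SL_2(\Z)$ be an isomorphism onto a Schottky subgroup for the action on the hyperbolic plane. By \eqref{eq:schottky}, there is $c>0$ such that $\rho(v)$ has spectral radius at least $e^{c\|v\|}$ for all $v\in F$.

Choose two disjoint one-holed tori in $S$. The mapping class group of each maps onto $\SL_2(\Z)$ through its action on homology. Since $F$ is free, $\rho$ lifts to both groups. The two lifts commute, and so define a homomorphism
\[
\iota\colon F\times F\to\Mod(S)
\]
such that $\iota(v,v')$ acts on $H_1(S;\R)$ as $\rho(v)\oplus\rho(v')\oplus\mathrm{id}$. By Lemma \ref{lem:coset}, there are independent pseudo-Anosov classes $\phi_1,\phi_2$ that act on homology as $\iota(U)$ does.

Define a step in $\Mod(S)$ as follows. Sample a step in $F\times F$ as above. If it is $U$, take $\phi_1$ or $\phi_2$ with equal probability. Otherwise take its image under $\iota$. The resulting measure is finitely supported and non-elementary.

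The walk $\w_n$ acts on homology as $\iota(v_n,v_n')$ does. By \eqref{eq:homology},
\[
\tau(\w_n)\ge\tfrac c2\big(\|v_n\|+\|v_n'\|\big).
\]
Lemma \ref{lem:odd} therefore gives
\[
\Prob\big(\tau(\w_n)\le cn/16\big)\le(729\cdot2^{-36})^n\qquad(n\text{ odd}).
\]
On the event of Lemma \ref{lem:even}, $\w_n=\iota(v_n,v_n')$ is conjugate to the fixed class $\iota(t^{-1}u,ut)$. Choosing $K>0$ at least as large as its translation length, we get
\[
\Prob\big(\tau(\w_n)\le K\big)\ge(2^{-24}/5)^n\qquad(n\text{ even}).
\]
Since $729\cdot5<2^{12}$, we have $729\cdot2^{-36}<2^{-24}/5$. By Lemma \ref{lem:noLDP}, $\tau(\w_n)/n$ satisfies no weak LDP.
\end{proof}

\begin{thebibliography}{BMSS}

\bibitem[BCK]{BCK} H. Baik, I. Choi and D. M. Kim, \emph{Linear growth of translation lengths of random isometries on Gromov hyperbolic spaces and Teichm\"uller spaces}, arXiv:2103.13616.

\bibitem[BMSS]{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:2008.02709.

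\bibitem[Ch1]{Ch1} I. Choi, \emph{Random walks and contracting elements I: Deviation inequality and limit laws}, arXiv:2207.06597.

\bibitem[Ch2]{Ch2} I. Choi, \emph{Random walks and contracting elements II: Translation length and quasi-isometric embedding}, arXiv preprint, 2022.

\bibitem[Cor]{Cor} E. Corso, \emph{Large deviations for random walks generated by countable groups: a unified approach}, arXiv:2610.39033.

\bibitem[DH]{DH} F. Dahmani and C. Horbez, \emph{Spectral theorems for random walks on mapping class groups and $\mathrm{Out}(F_N)$}, Int. Math. Res. Not. (2018); arXiv:1506.06790.

\bibitem[GK]{GK} S. Gadgil and M. Krishnapur, \emph{Random words in free groups, non-crossing matchings and RNA secondary structures}, Indian J. Pure Appl. Math. 54 (2023).

\bibitem[Gou]{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).

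\bibitem[Gro]{Gro} M. Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, Springer, 1987.

\bibitem[MT]{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[Ser]{Ser} C. Sert, \emph{Large deviation principle for random matrix products}, Ann. Probab. 47 (2019).

\bibitem[Thu]{Thu} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\end{thebibliography}

\end{document}
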